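\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{claim}{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\cat}{{}^{\frown}}

\title{On a tree ideal with a Borel basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define in ZFC a homogeneous combinatorial tree forcing $\mathbb{T}$ whose conditions are Laver trees. In the Laver model its tree ideal $t^0$ has a basis of $G_\delta$ sets, so $\mathrm{cof}(t^0)=\mathfrak{c}$. In ZFC, $\mathbb{T}$ has no uncountable maximal antichain of trees with pairwise disjoint bodies. This answers all three parts of a question of Brendle, Khomskii and Wohofsky.
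\end{abstract}

\maketitle

\section{Introduction}

A set of reals belongs to the \emph{Marczewski ideal} $s^0$ of \cite{Marcz} if each perfect set has a perfect subset which misses it. Unlike the meager and the null ideal, $s^0$ has no basis of Borel sets, and in fact no basis of size $\cc$ (see \cite{JMS}). Brendle, Khomskii and Wohofsky \cite{BKW} proved the same for the Laver and the Miller ideal. Cie\'slak and Mart\'inez-Celis \cite{CM} obtained it for $\mathcal I$-Laver trees when $\mathcal I$ is a $P^+$-ideal which is not near maximal, and for full-splitting Miller trees under $\mathrm{add}(\mathcal M)=\cc$. The possible values of such cofinalities above $\cc$ are studied in \cite{ShSp}, and idealized Laver and Miller trees are studied further in \cite{CGMY} and \cite{GNR}. Behind these results is the problem of whether the cofinality of \emph{every} tree ideal exceeds $\cc$. It was posed in \cite{BKW} in the following setting.

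\begin{definition}\label{ctf}
A family $\TT$ of subtrees of $\omega^{<\omega}$, ordered by inclusion, is a \emph{combinatorial tree forcing} if
\begin{enumerate}
\item $\omega^{<\omega}\in\TT$,
\item $T|_s\in\TT$ whenever $s\in T\in\TT$,
\item there is a continuous $f:\omega^\omega\to2^\omega$ such that every $f^{-1}(\{r\})$ is the body of a tree in $\TT$,
\item for each $T\in\TT$ there is an order-preserving injection $i:\omega^{<\omega}\to T$ which induces a homeomorphism of $\omega^\omega$ onto $[T]$, and such that a tree $S$ is in $\TT$ if and only if the downward closure of $i[S]$ is.
\end{enumerate}
Its \emph{tree ideal} $t^0$ consists of the sets $X$ such that each $T\in\TT$ contains some $S\in\TT$ with $[S]\cap X=\emptyset$. The forcing has the \emph{disjoint maximal antichain property} if it has a maximal antichain of size $\cc$ whose members have pairwise disjoint bodies.
\end{definition}

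The homogeneity condition (4) is optional in \cite{CM}; here it is always required. By (3) and (4), sets of size less than $\cc$ are in $t^0$, so $\cof(t^0)\geq\cc$. The inequality is strict if $\TT$ has the disjoint maximal antichain property or the constant or 1-1 property \cite{BKW}.

\begin{question}[{\cite[Section 4]{BKW}}]\label{BKWq}
Is there a combinatorial tree forcing for which, consistently, the disjoint maximal antichain property fails? One for which $\cof(t^0)>\cc$ consistently fails? One for which $t^0$ consistently has a Borel basis?
\end{question}

We answer all three parts positively with a single forcing. By the \emph{Laver model} we mean an extension of a model of CH by a countable support iteration of Laver forcing of length $\omega_2$.

\begin{theorem}\label{main}
There is a combinatorial tree forcing $\TT$, defined in ZFC without parameters and consisting of Laver trees, such that:
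\begin{enumerate}
\item every maximal antichain of $\TT$ with pairwise disjoint bodies is countable,
\item in the Laver model, $t^0$ has a basis of $G_\delta$ sets, and so $\cof(t^0)=\cc$.
\end{enumerate}
\end{theorem}

The conclusion of (2) cannot hold in ZFC, because $\cov(\mathcal M)=\cc$ implies $\cof(t^0)>\cc$ for all combinatorial tree forcings (Proposition \ref{covM}). Neither \cite{BKW} nor \cite{CM} requires a tree ideal to be a $\sigma$-ideal, and ours is not one. The variant of Question \ref{BKWq} with this extra requirement remains open.

The difficulty is that only $\cc$ conditions are available to show that each of $2^\cc$ sets lies outside $t^0$. We prove that in the Laver model every strongly dominating set $X$ has a \emph{witness}: a single coloring of nodes under which $X$ realizes all sequences of colors. This is an analogue of Miller's theorem that in the Sacks model every set of reals of size $\cc$ maps continuously onto the unit interval \cite{MillerOnto}. A countable system of witnesses can be built into a tree in such a way that all conditions below that tree meet $X$. To keep the different trees from interfering with each other, each of them carries its own code in its splitting sets.

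Section 2 defines $\TT$. Section 3 turns witnesses into conditions and proves Theorem \ref{main}(1). Section 4 finds witnesses in the Laver model, and Section 5 constructs the Borel basis.

We use trees on a countably infinite alphabet $\Sigma$, identified with $\omega$ by a fixed bijection. The body of $T$ is $[T]$, the tree of its nodes comparable with $s$ is $T|_s$, and $\suc_T(s)=\{a:s\cat a\in T\}$. A tree $T=T|_s$ containing $s$ is a \emph{Laver} (\emph{Hechler}) \emph{tree with stem} $s$ if $\suc_T(t)$ is infinite (cofinite) for all $t\in T$ extending $s$. For $\varphi:\Sigma^{<\omega}\to[\Sigma]^{<\omega}$, let $H_\varphi(s)$ be the Hechler tree with stem $s$ and successor sets $\Sigma\setminus\varphi(t)$, and let
\[
L_\varphi=\{x:\exists^\infty k\ \ x(k)\in\varphi(x|_k)\}=\Sigma^\omega\setminus\bigcup_s[H_\varphi(s)].
\]
A set is \emph{strongly dominating} if it is contained in no $L_\varphi$ (see \cite{GRSS}). Two sequences \emph{share a tail} if they have the form $s\cat y$ and $s'\cat y$.

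\section{The forcing}

Except in Section 4, we take $\Sigma=\omega\times\omega$. The \emph{color} of a letter is $\col(m,i)=m$, and $\col$ acts on sequences coordinatewise. The sets $\{m\}\times\omega$ are the \emph{columns}. For $D\subseteq\Sigma$ put
\[
\full(D)=\{m:\{m\}\times\omega\subseteq^* D\}.
\]

Enumerate $2^{<\omega}$ as $\{b_m:m\in\omega\}$ in order of length, so that $b_0=\emptyset$. Let $R_0=2^\omega$ and let $R_1$ be a disjoint copy of $2^\omega$. Elements of $R_0\cup R_1$ are called \emph{indices}. For $r\in R_0$ let $\Gamma_r=\{m>0:b_m\subseteq r\}$. Let $\{\Gamma_\rho:\rho\in R_1\}$ be a fixed almost disjoint family of infinite subsets of $\{m:\exists k\ b_m=0^k1\}$. The sets $\Gamma_\rho$, for all indices $\rho$, are then almost disjoint and omit $0$. Let $\theta_\rho$ be the increasing enumeration of $\Gamma_\rho$.

A \emph{tag} is a finite sequence $\tau=\langle\rho_0,\dots,\rho_{k-1}\rangle$ of indices. Put $\theta_\tau=\theta_{\rho_0}\circ\dots\circ\theta_{\rho_{k-1}}$ and $\Gamma_\tau=\theta_\tau[\omega]$, with $\theta_\emptyset$ the identity. We have:
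\begin{itemize}
\item[(T1)] if $\Gamma_\tau\cap\Gamma_{\tau'}$ is infinite, then $\tau\subseteq\tau'$ or $\tau'\subseteq\tau$,
\item[(T2)] if $\tau\subsetneq\tau'$, then $\Gamma_{\tau'}\subseteq\Gamma_\tau\setminus\{\theta_\tau(0)\}$.
\end{itemize}

\begin{definition}
Let $H$ be a Hechler tree with stem $s$. A \emph{strand} is a set of the form $\{s\cat y\in H:\col(y)\subseteq z\}$ with $z\in\omega^\omega$.

A \emph{block} $Q$ with \emph{root} $s$ is given by such an $H$ and by tags $\tau_p$, $p\in\omega^{<\omega}$. Its nodes are the $s\cat y\in H$ such that $\col(y(k))\in\Gamma_{\tau_{\col(y|_k)}}$ for all $k<|y|$. The \emph{tag of $s\cat y$ in $Q$} is $\tau_{\col(y)}$. An index \emph{occurs} in $Q$ if it is an entry of some $\tau_p$. For an index $\rho$, the block $Q^\rho\subseteq Q$ is obtained by replacing each $\tau_p$ with $\tau_p\cat\rho$.
\end{definition}

Thus a node of a block with tag $\tau$ is continued in the block by almost all letters with color in $\Gamma_\tau$. Every block contains a strand, and the part of a block above any of its nodes is a block.

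To each index $\rho$ we now attach a Laver tree $A_\rho$ with empty stem. Each nonempty node of $A_\rho$ gets a \emph{label} in $\omega$. Each node is declared \emph{thin} or \emph{thick}, and thick nodes get tags.

We start with $R_0$. Put $f(m,i)=b_m$ for $m>0$. On the column $\{0\}\times\omega$, let $f$ take values in $2^{<\omega}\setminus\{\emptyset\}$, each of them infinitely often. Extend $f$ to finite and infinite sequences by concatenation. For $r\in R_0$ let
\[
A_r=\{s:f(s)\subseteq r\},
\]
and give $s\cat a\in A_r$ the label $|f(a)|-1$. Every $s\in A_r$ is thick, and its tag is $\langle r'\rangle$, where $r=f(s)\cat r'$. The sets $[A_r]$ are the fibers of the continuous function $f:\Sigma^\omega\to2^\omega$.

Next we deal with $R_1$. A \emph{step} is a sequence $\langle D_j:j\in\omega\rangle$ of pairwise disjoint infinite subsets of $\Sigma$ with $\full(\bigcup_jD_j)=\emptyset$. A \emph{plan} assigns to every $s\in\Sigma^{<\omega}$ either a step or a block with root $s$. An index \emph{occurs} in a plan if it occurs in one of its blocks. Plans are coded by reals, so we may fix a bijection between $R_1$ and the set of plans. Fix also an injection $\langle\cdot,\cdot,\cdot\rangle:\Sigma^{<\omega}\times\omega\times\omega\to\omega$. For $\rho\in R_1$, the tree $A_\rho$ is built by following the plan of $\rho$ at certain \emph{active} nodes $s$, the first of which is $\emptyset$.
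\begin{itemize}
\item Suppose the plan assigns a step $\langle D_j\rangle$ to $s$. Then $s$ is thin. Its successors with label $j$ are the $s\cat a$ with $a\in D_j$, and they are active.
\item Suppose the plan assigns a block $Q$ to $s$. Then every $t\in Q^\rho$ is a thick node of $A_\rho$. If $\tau$ is the tag of $t$ in $Q$, its tag in $A_\rho$ is $\tau\cat\rho$. Its successors with label $j$ are of two kinds: the $t\cat a\in Q^\rho$ with $\col(a)=\theta_{\tau\cat\rho}(j)$, and the $t\cat a\in Q$ with $a=(\theta_\tau(0),\langle t,j,i\rangle)$ for some $i$. Those of the second kind are active.
\end{itemize}

Let $\rho$ be any index and let $t$ be a thick node of $A_\rho$ with tag $\tau$. An \emph{exit} at $t$ is a letter $a\in\suc_{A_\rho}(t)$ with $\col(a)\notin\Gamma_\tau$. In both constructions the following hold.
\begin{itemize}
\item[(A1)] If $t$ is thin, then $\full(\suc_{A_\rho}(t))=\emptyset$. If $t$ is thick with tag $\tau$, then $\tau\neq\emptyset$ and $\full(\suc_{A_\rho}(t))=\Gamma_\tau$.
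\item[(A2)] At a thick node with tag $\tau$, each label is carried by infinitely many exits, and the successors of color $\theta_\tau(j)$ have label $j$.
\item[(A3)] The nodes reached from a thick node $t$ without using exits form a block with root $t$. They are thick, and have the same tags in this block as in $A_\rho$.
\item[(A4)] If the tag of $t$ ends with $\eta$, then every branch of $A_\rho$ through $t$ shares a tail with a branch of $A_\eta$.
\end{itemize}

An \emph{embedding} is a map $w:\Sigma^{<\omega}\to\Sigma^{<\omega}$ which sends the immediate successors of each $u$ injectively to immediate successors of $w(u)$. The downward closure $T_w$ of its range is a Laver tree with stem $w(\emptyset)$, and $w$ induces a homeomorphism $w:\Sigma^\omega\to[T_w]$. The preimage of a Hechler tree with stem $w(u)$ is a Hechler tree with stem $u$, and every Hechler tree with stem $u$ arises in this way.

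Define the embedding $e_\rho$ onto $A_\rho$ by $e_\rho(\emptyset)=\emptyset$ and by letting $e_\rho(u\cat(j,i))$ be the $i$-th successor of $e_\rho(u)$ with label $j$. So $e_\rho$ turns colors into labels.

\begin{definition}\label{adm}
The set of \emph{admissible} indices is the least set which contains $R_0$ and contains $\rho\in R_1$ whenever
\begin{itemize}
\item[(a)] every index occurring in the plan of $\rho$ is admissible,
\item[(b)] for every strand $M$, the set $e_\rho[M]$ contains a thick node of $A_\rho$,
\item[(c)] if $\eta$ occurs in the plan of $\rho$, then no branch of $A_\rho$ which uses infinitely many exits shares a tail with a branch of $A_\eta$.
\end{itemize}
A block is \emph{admissible} if all indices occurring in it are.
\end{definition}

A \emph{prefix replacement} is a partial map $s\cat y\mapsto s'\cat y$, where $s,s'\in\Sigma^{<\omega}$ are fixed. We write $\sigma_s$ for $y\mapsto s\cat y$.

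\begin{definition}
A \emph{word of length} $d\geq 0$ is a composition
\[
w=\gamma_0\,e_{\rho_1}\gamma_1\cdots e_{\rho_d}\gamma_d
\]
which is defined on all of $\Sigma^\omega$, where the $\gamma_i$ are prefix replacements and the $\rho_i$ are admissible. We put $\TT=\{T_w:w\text{ is a word}\}$.
\end{definition}

A sequence which is a prefix of all branches of a Laver tree is a prefix of its stem. It follows that every word is an embedding. Words are closed under composition. We need two lemmas to verify Definition \ref{ctf}.

\begin{lemma}\label{blocks}
Let $\rho$ be an admissible index and $Q$ an admissible block.
\begin{enumerate}
\item There is $u\in Q$ such that $e_\rho(u)$ is thick.
\item For every such $u$, the set $e_\rho[Q]$ contains an admissible block with root $e_\rho(u)$, and a node $e_\rho(u)\cat a$ where $a$ is an exit.
\end{enumerate}
Consequently, if $w$ is a word and $H$ is a Hechler tree with stem $u$, then $\{w(t):u\subseteq t\in H\}$ contains an admissible block.
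\end{lemma}
\begin{proof}
Part (1) is trivial for $\rho\in R_0$, and follows from (b) for $\rho\in R_1$. In (2), the exit exists by (A2), since the successors of $u$ in $Q$ include almost all of some column.

To find the block, assume that $u$ is the root of $Q$ and let $\tau'_p$ be the tags of $Q$. Let $P$ be the block with root $e_\rho(u)$ given by (A3), with tags $\tau_q$. It is admissible. Define an injection $\pi$ of $\omega^{<\omega}$ by $\pi(\emptyset)=\emptyset$ and $\pi(p\cat j)=\pi(p)\cat\theta_{\tau_{\pi(p)}}(j)$. Suppose that $t=e_\rho(u\cat y)\in P\cap e_\rho[Q]$, and let $p=\col(y)$. By (A2), the colors of $t$ above $e_\rho(u)$ form the sequence $\pi(p)$. Again by (A2), $t\cat a\in P\cap e_\rho[Q]$ for almost all letters $a$ with color in
\[
\theta_{\tau_{\pi(p)}}[\Gamma_{\tau'_p}]=\Gamma_{\tau_{\pi(p)}\cat\tau'_p}.
\]
So $P\cap e_\rho[Q]$ contains a block with root $e_\rho(u)$ which has the tag $\tau_{\pi(p)}\cat\tau'_p$ at $\pi(p)$ and empty tags off the range of $\pi$.

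For the last statement, note that $\{t\in H:u\subseteq t\}$ is a block with empty tags and that prefix replacements map blocks to blocks.
\end{proof}

\begin{lemma}[Cancellation]\label{cancel}
Let $g$ and $v$ be words of lengths $k$ and $d$. If $v[[H]]\subseteq[T_g]$ for some Hechler tree $H$ with empty stem, then $k\leq d$ and $v=gv''$ for a word $v''$ of length $d-k$.
\end{lemma}
\begin{proof}
The set $v[[H]]$ is the body of a Laver tree with stem $v(\emptyset)$. So if $\gamma_0$ is the leftmost prefix replacement of $g$, then $\gamma_0^{-1}v$ is a word of length $d$. By induction on $k$, it is therefore enough to treat $g=e_\rho$. By (A1) and (T2), no node of $A_\rho$ has a cofinite successor set. Hence $d\geq1$, and we can write $v=\gamma e_{\rho'}v'$ with $v'$ a word of length $d-1$.

Let $U$ be the set of $u\in H$ such that $v'(u)$ belongs to an admissible block contained in $v'[H]$ and $s'_u=e_{\rho'}v'(u)$ is thick in $A_{\rho'}$. By Lemma \ref{blocks}, every node of $H$ has an extension in $U$. For $u\in U$ let $s_u=\gamma(s'_u)$ and
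\[
D_u=\{a:s'_u\cat a\in e_{\rho'}v'[H]\}\subseteq\suc_{A_{\rho'}}(s'_u)\cap\suc_{A_\rho}(s_u).
\]
By the same lemma, $\full(D_u)$ is infinite and $D_u$ contains an exit $a_u$ of $A_{\rho'}$ at $s'_u$. By (A1) and (T1), $s_u$ is thick in $A_\rho$, and its tag $\tau_u$ is comparable with the tag $\tau'_u$ of $s'_u$ in $A_{\rho'}$.

Starting at any $u\in U$, we can alternately take the exit just chosen and move on to a further node of $U$. This gives a branch $x'_u$ of $A_{\rho'}$ through $s'_u$ which passes through $s'_t\cat a_t$ for infinitely many $t\in U$, and such that $x_u=\gamma(x'_u)\in[A_\rho]$. There are three cases.

Case 1: $\tau_u\subsetneq\tau'_u$ for some $u\in U$. Then $\rho'\in R_1$, and the last entry $\eta$ of $\tau_u$ occurs in the plan of $\rho'$. By (A4), $x_u$ shares a tail with a branch of $A_\eta$, and hence so does $x'_u$. This contradicts (c) for $\rho'$.

Case 2: $\tau'_u\subsetneq\tau_u$ for all $u\in U$. Then $\rho\in R_1$, and by (T2) each $a_t$ is also an exit of $A_\rho$ at $s_t$. Fix $u\in U$. The branch $x_u$ uses infinitely many exits of $A_\rho$. The last entry $\eta$ of $\tau'_u$ occurs in the plan of $\rho$. By (A4), $x'_u$ shares a tail with a branch of $A_\eta$, and hence so does $x_u$. This contradicts (c) for $\rho$.

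Case 3: $\tau_u=\tau'_u$ for some $u\in U$. If the last entry of this tag is in $R_1$, it equals both $\rho$ and $\rho'$. The letter $a_u$ is then an exit of $A_\rho$ both at $s_u$ and at $s'_u$. An exit of $A_\rho$ codes its node, so $s_u=s'_u$. Thus $\gamma$ is the identity on its domain, and $v=e_\rho v'$.

Otherwise the tag is $\langle r\rangle$ with $r\in R_0$, and $\rho=f(s_u)\cat r$ and $\rho'=f(s'_u)\cat r$ are in $R_0$. Say that $\gamma$ replaces $t'=e_{\rho'}(p')$ by $t=e_\rho(p)$. Then $\rho=f(t)\cat r^*$ and $\rho'=f(t')\cat r^*$ for a single $r^*\in R_0$. The definitions give $e_\rho\sigma_p=\sigma_te_{r^*}$ and $e_{\rho'}\sigma_{p'}=\sigma_{t'}e_{r^*}$. Hence $\gamma e_{\rho'}=e_\rho\delta$, where $\delta$ replaces $p'$ by $p$, and $v=e_\rho(\delta v')$.
\end{proof}

\begin{theorem}\label{isctf}
$\TT$ is a combinatorial tree forcing. Moreover, every Hechler tree contains a member of $\TT$, and $w^{-1}[X]\in t^0$ whenever $X\in t^0$ and $w$ is a word.
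\end{theorem}
\begin{proof}
The identity is a word, $T_w|_{w(u)}=T_{w\sigma_u}$, and the fibers of $f$ are the sets $[A_r]$. This gives (1)--(3) of Definition \ref{ctf}. By Lemma \ref{cancel}, the conditions below $T_w$ are exactly the trees $T_{wv}$ with $v$ a word. This gives (4) with $i=w$, and also the statement about preimages.

Let $H$ be a Hechler tree; we may assume that its stem is empty. Consider the plan which assigns to each node $s$ a block with empty tags, using the Hechler tree $H|_s$ when $s\in H$. If $\rho$ is its index, then $A_\rho\subseteq H$. No index occurs in the plan and all nodes of $A_\rho$ are thick, so $\rho$ is admissible.
\end{proof}

\section{Disjoint maximal antichain property}

This section gives a criterion for a set to lie outside $t^0$. It is based on the following notion.

\begin{definition}
Let $c:\Sigma^{<\omega}\to\omega$ and $s\in\Sigma^{<\omega}$. The pair $(s,c)$ is a \emph{witness} for $X\subseteq\Sigma^\omega$ if for every $z\in\omega^\omega$ and every Hechler tree $H$ with stem $s$ there is $x\in X\cap[H]$ such that
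\[
c(x|_{|s|+k+1})=z(k)\quad\text{for all }k\in\omega.
\]
We say that $c$ \emph{splits} a family $\Sc\subseteq[\Sigma]^\omega$ if the set $\{a\in S:c(t\cat a)=j\}$ is infinite for all $S\in\Sc$, $t\in\Sigma^{<\omega}$ and $j\in\omega$.
\end{definition}

Let $C$ be a Laver tree with empty stem. We write $\Sc_C$ for the countable family of all columns and all sets $\suc_C(t)$, $t\in C$. A set $D\subseteq C$ is \emph{dense in} $C$ if for every $t\in C$ and every Hechler tree $H$ with stem $t$, some node of $D\cap H$ extends $t$.

We use a rank argument in the style of \cite{BD}. Nodes of $D$ have rank $0$. Another node of $C$ has rank at most $\alpha$ if infinitely many of its successors in $C$ have rank less than $\alpha$. If $D$ is dense, then every node of $C$ has a rank. Indeed, a node without a rank is the stem of a Hechler tree in which no node of $C$ above the stem has a rank.

To \emph{travel to $D$} from $t\in C$ means to define part of a plan as follows. If $t\in D$, stop. Otherwise assign to $t$ a step which uses only successors of $t$ in $C$ of smaller rank, and continue from each of them. Such a step exists, because every infinite set of letters has an infinite subset $B$ with $\full(B)=\emptyset$. Along every path the travel stops after finitely many steps.

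\begin{lemma}\label{positive}
Let $X\subseteq\Sigma^\omega$ and let $C$ be a Laver tree with empty stem. Suppose that the following sets are dense in $C$:
\begin{itemize}
\item[(i)] the set $E$ of roots of admissible blocks contained in $C$,
\item[(ii)] the set $C\setminus T_g$, for every word $g$ of length $1$,
\item[(iii)] the set $W$ of all $s\in C$ for which $X\cap[C]$ has a witness $(s,c_s)$ such that $c_s$ splits $\Sc_C$.
\end{itemize}
Then $X\notin t^0$.
\end{lemma}
\begin{proof}
For $t\in E$ fix an admissible block $Q_t\subseteq C$ with root $t$. Let $g_0,g_1,\dots$ list the words $\gamma e_\eta\gamma'$ such that $\eta$ occurs in some $Q_t$; there are at most countably many. A sequence which shares a tail with a branch of such an $A_\eta$ belongs to some $[T_{g_i}]$. By (i) and (ii), each set $E_n=E\setminus\bigcup_{i<n}T_{g_i}$ is dense in $C$.

We define a plan by recursion along $C$. It runs through four phases, and Phase 1 begins at $\emptyset$.

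\emph{Phase 1.} Travel to $W$. Begin Phase 2 at the nodes reached.

\emph{Phase 2}, begun at $s\in W$. The node $s$ is in this phase. Given a node $t$ in this phase, split $\{a\in\suc_C(t):c_s(t\cat a)=1\}$ into infinite sets $B_j$, $j\in\omega$, and assign to $t$ the step
\[
D_j=B_j\cup\{a\in\suc_C(t):c_s(t\cat a)=j+2\}.
\]
This is a step, as every column has infinitely many letters $a$ with $c_s(t\cat a)=0$. Begin Phase 3 at the nodes $t\cat a$ with $a\in\bigcup_jB_j$. The other nodes $t\cat a$ with $a\in\bigcup_jD_j$ stay in Phase 2.

\emph{Phase 3}, begun at $t$. Travel to $E_{|t|}$. Begin Phase 4 at the nodes reached.

\emph{Phase 4}, begun at $t\in E$. Assign the block $Q_t$ to $t$. Consider all $t'\cat a\in Q_t$ such that $t'\in Q_t^\rho$ for some $\rho\in R_1$ and $\col(a)=\theta_\tau(0)$, where $\tau$ is the tag of $t'$ in $Q_t$. By (T2) these nodes are pairwise incomparable. Begin Phase 1 at each of them.

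Assign arbitrary steps to all remaining nodes, and let $\rho$ be the index of this plan. Phase 4 allows for every possible value of $\rho$, so all active nodes of $A_\rho$ were treated by the recursion, and $A_\rho\subseteq C$.

We check that $\rho$ is admissible. Clause (a) is clear. A branch which uses infinitely many exits completes Phase 3 infinitely often. It therefore leaves every $T_{g_i}$, which gives (c). Now let $M$ be a strand. Together with any node $t$, the set $e_\rho[M]$ contains almost all successors of $t$ with a certain label, and this label depends only on $|t|$. At a node in Phase 2, and at a thick node, each label is carried by infinitely many successors at which the next phase begins. So, starting from any of its nodes, we can run through all four phases without leaving $e_\rho[M]$. In particular (b) holds, and $A_\rho\in\TT$.

Finally, let $T\in\TT$ with $T\subseteq A_\rho$. By Lemmas \ref{cancel} and \ref{blocks}, $T=T_{e_\rho v}$ for a word $v$, and $T_v$ contains a strand $M$. By the previous paragraph, Phase 2 begins at some $s\in e_\rho[M]$. There are $z\in\omega^\omega$ and a Hechler tree $H$ with stem $s$ such that $e_\rho[M]$ contains every node of $A_\rho\cap H$ above $s$ whose labels above $s$ follow $z$. Since $(s,c_s)$ is a witness, there is $x\in X\cap[C]\cap[H]$ with $c_s(x|_{|s|+k+1})=z(k)+2$ for all $k$. This $x$ stays in Phase 2 from $s$ on, and its labels follow $z$. Hence $x\in[T]$. So $X$ meets the body of every condition below $A_\rho$.
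\end{proof}

Call a Laver tree $M$ \emph{narrow} if $\full(\suc_M(t))=\emptyset$ for all $t\in M$. Every Laver tree has a narrow Laver subtree with the same stem. A narrow tree contains no block, so every condition has a node outside it, and $[M]\in t^0$. On the other hand, if $c$ splits the infinite successor sets of $M$, then $(\mathrm{stem}(M),c)$ is a witness for $[M]$. This is enough for the first part of Theorem \ref{main}.

\begin{theorem}\label{antichain}
Every maximal antichain of $\TT$ with pairwise disjoint bodies is countable.
\end{theorem}
\begin{proof}
Suppose that $\mathcal A$ is an uncountable one. Let $d$ be least such that, for some word $w$ and uncountably many words $v_\alpha$ of length $d$, the trees $T_{wv_\alpha}$ lie below distinct members of $\mathcal A$. We may assume that the $T_{v_\alpha}$ have a common stem $s$. Replacing $w$ by $w\sigma_s$ and $v_\alpha$ by $\sigma_s^{-1}v_\alpha$, we may assume that $s=\emptyset$. After discarding countably many $\alpha$, every node of $C=\bigcup_\alpha T_{v_\alpha}$ belongs to uncountably many $T_{v_\alpha}$.

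For $t\in C$ choose distinct $\alpha(t)$ with $t\in T_{v_{\alpha(t)}}$, and narrow trees $M_t\subseteq T_{v_{\alpha(t)}}$ with stem $t$. Let $X=\bigcup_t[M_t]$. Since $\mathcal A$ is maximal, every condition has an extension $T_v$ such that $T_{wv}$ lies below a member of $\mathcal A$. By disjointness, $[T_v]$ meets at most one $[M_t]$. As $[M_t]\in t^0$, we get $X\in t^0$.

We reach a contradiction by verifying the hypotheses of Lemma \ref{positive}. Condition (i) follows from Lemma \ref{blocks} applied to the $v_\alpha$. For (iii), take $c$ which splits $\Sc_C$ and the infinite successor sets of all the $M_t$. Then $(t,c)$ is a witness for $X\subseteq[C]$ for each $t\in C$. If (ii) fails, then $C\cap H\subseteq T_g$ for a word $g$ of length $1$ and a Hechler tree $H$ with stem $t\in C$. For uncountably many $\alpha$ we have $t=v_\alpha(u_\alpha)$ for some $u_\alpha$. Lemma \ref{cancel} gives $v_\alpha\sigma_{u_\alpha}=gv'_\alpha$ with $v'_\alpha$ of length $d-1$. The words $wg$ and $v'_\alpha$ contradict the choice of $d$.
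\end{proof}

The same lemma shows that $t^0$ is not a $\sigma$-ideal. Take $C=\Sigma^{<\omega}$ and $X=\bigcup_t[M_t]$, where $M_t$ is any narrow tree with stem $t$; here (ii) follows from Lemma \ref{cancel}.

\section{Strongly dominating sets in the Laver model}

In this section the alphabet is $\omega$, and $\PP_\xi$ is the countable support iteration of Laver forcing of length $\xi\leq\omega_2$. We recall the orderings of \cite{Laver}. Let $T\langle i\rangle$, $i\in\omega$, be the canonical enumeration of the nodes of a Laver tree $T$ above its stem, in which every node comes after its predecessors. Then $S\leq_nT$ means that $S\subseteq T$ and $S\langle i\rangle=T\langle i\rangle$ for $i\leq n$. For finite $F\subseteq\xi$, $q\leq_{F,n}p$ means that $q\leq p$ and $q|_\beta\Vdash q(\beta)\leq_np(\beta)$ for all $\beta\in F$.

We use the following known facts. For (L1)--(L4) see \cite{Laver} and \cite[Chapter 7]{BJ}.
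\begin{itemize}
\item[(L1)] For each $n$, a Laver tree $T$ is the union of Laver trees $T^0,\dots,T^n$ with disjoint bodies such that $\bigcup_iS^i\leq_nT$ whenever $S^i\leq_0T^i$ for all $i$. A name for an element of $\omega^\omega$ is read continuously from the generic real on some $S\leq_0T$.
\item[(L2)] Suppose that $p_{k+1}\leq_{F_k,n_k}p_k$, the $n_k$ are nondecreasing and unbounded, and the $F_k$ increase and cover the supports of all $p_k$. Then some $q$ satisfies $q\leq_{F_k,n_k}p_k$ for all $k$.
\item[(L3)] A name for an element of a given finite set is decided by some $q\leq_{\{0\},0}p$.
\item[(L4)] For $\beta<\xi$, the quotient of $\PP_\xi$ by $\PP_\beta$ is forced to be equivalent to a countable support iteration of Laver forcing. Given $p\in\PP_\beta$, a finite $F\subseteq\beta$, $n\in\omega$ and a name $\dot r$ for a condition of the quotient, there is $q\in\PP_\xi$ such that $q|_\beta\leq_{F,n}p$ and $q|_\beta\Vdash q|_{[\beta,\xi)}\leq\dot r$.
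\item[(L5)] (Judah and Shelah \cite{JS}; see also \cite[Sections 6.3 and 7.3]{BJ}.) Every non-null set of the ground model remains non-null after forcing with $\PP_\xi$.
\item[(L6)] (Miller \cite{MillerHL}.) If $T$ is a Laver tree and $B$ is Borel, then either $[S]\subseteq B$ for some $S\leq_0T$, or $[T\cap H]\cap B=\emptyset$ for some Hechler tree $H$ with the same stem as $T$.
\end{itemize}

The coloring in a witness will be chosen at random, one level at a time. Let $K$ be a countably infinite set. Equip $\Omega=\omega^K$ with the product measure under which each coordinate takes the value $j$ with probability $2^{-j-1}$. In the next two lemmas we are given $n,j\in\omega$, names $\dot m_i$ $(i<r)$ for elements of $K$, and a name $\dot N$ for a null subset of $\Omega$. For $c\in\Omega$ and $E\subseteq K$, let $\Phi(c,E)$ be the statement
\[
c\notin\dot N,\quad\text{and for each }i<r\text{ either }\dot m_i\in E\text{ or }c(\dot m_i)=j.
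\]

\begin{lemma}\label{onestep}
Suppose that the names are for Laver forcing, and let $T$ be a Laver tree. There is $E\subseteq K$ with $|E|\leq r(n+1)$ such that, for almost every $c\in\Omega$, some $S\leq_nT$ forces $\Phi(c,E)$.
\end{lemma}
\begin{proof}
By (L1) we may assume that $n=0$.

First let $r=0$. After a $\leq_0$-extension, there is a Borel set $B\subseteq[T]\times\Omega$ with null sections $B_x$ such that $T$ forces $\dot N$ to be contained in the section at the generic real. Let $Y$ be the set of $c$ such that no $S\leq_0T$ forces $c\notin\dot N$. By (L6), for each $c\in Y$ there is a Hechler tree $H_c$ with the same stem as $T$ such that $c\in B_x$ for all $x\in[T\cap H_c]$. This remains true in a Laver extension, by absoluteness. There, let $h:\omega^{<\omega}\to\omega$ dominate all ground model functions modulo a finite set. For $i\in\omega$ choose $x_i\in[T]$ with $x_i(k)\geq\max\{i,h(x_i|_k)\}$ above the stem. Each $[H_c]$ contains some $x_i$, so $Y\subseteq\bigcup_iB_{x_i}$ is null in the extension. By (L5), $Y$ is null.

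Now let $r$ be arbitrary. By (L1) we may assume that every branch of $T$ has a node $t$ such that $T|_t$ decides all the $\dot m_i$. We claim that for each $t\in T$ extending the stem there is a partial function $h_t$ from $r$ to $K$ with the following property. For almost every $c$, some $S\leq_0T|_t$ forces that $c\notin\dot N$, that $\dot m_i=h_t(i)$ for $i\in\mathrm{dom}(h_t)$, and that $c(\dot m_i)=j$ for the other $i$.

If $T|_t$ decides all the $\dot m_i$, this follows from the case $r=0$. The other nodes form a well-founded tree, so we may assume the claim for all successors of $t$. Choose an infinite $I\subseteq\suc_T(t)$ on which $\mathrm{dom}(h_{t\cat a})$ is constant and each map $a\mapsto h_{t\cat a}(i)$ is constant or injective. Let $h_t$ record the constant values. For $a\in I$, let $U_a$ be the set of values at $a$ of the injective maps. Shrinking $I$, we make the $U_a$ pairwise disjoint. The events $U_a\subseteq c^{-1}(\{j\})$ are independent and have probability at least $2^{-(j+1)r}$. So for almost every $c$, infinitely many of them occur and the claim provides a tree $S_a\leq_0T|_{t\cat a}$ for every $a\in I$. The union of the $S_a$ for which the event occurs is as required.

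Let $E$ be the range of $h_t$, where $t$ is the stem of $T$.
\end{proof}

\begin{lemma}\label{iteration}
Suppose that the names are for $\PP_\xi$. Let $p\in\PP_\xi$ and let $F\subseteq\xi$ be finite. There is $E\subseteq K$ with $|E|\leq r(n+1)^{|F|}$ such that, for almost every $c\in\Omega$, some $q\leq_{F,n}p$ forces $\Phi(c,E)$.
\end{lemma}
\begin{proof}
We use induction on $|F|$. If $F=\emptyset$, let $p'\leq p$ decide the $\dot m_i$ and let $E$ be the set of their values. The set $\{c:p'\Vdash c\in\dot N\}$ is null by (L5), which proves this case.

Otherwise let $\beta=\max F$. In the extension by $\PP_{\beta+1}$, apply the case $F=\emptyset$ to the quotient and the tail of $p$. This gives a set $E'$ of size at most $r$ and a null set $N'$ of exceptions. In the extension by $\PP_\beta$, apply Lemma \ref{onestep} to $p(\beta)$, to a name for $N'$, and to $r$ names listing $E'$. This gives a set $E''$ of size at most $r(n+1)$ and a null set $N''$ of exceptions. Finally, apply the induction hypothesis to $p|_\beta$, to $F\cap\beta$, to a name for $N''$, and to $r(n+1)$ names listing $E''$. This gives $E$.

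For almost every $c$ we now choose in turn:
\begin{itemize}
\item $q_0\leq_{F\cap\beta,n}p|_\beta$ forcing $c\notin N''$ and $E''\subseteq E\cup c^{-1}(\{j\})$,
\item a name for a tree $\leq_np(\beta)$ forcing $c\notin N'$ and $E'\subseteq E''\cup c^{-1}(\{j\})$,
\item a name for an extension of the tail of $p$ forcing $\Phi(c,E')$.
\end{itemize}
By (L4) they combine into the required $q$.
\end{proof}

Let $\dot\ell$ name the first Laver real added by $\PP_{\omega_2}$. Fix an injection $\#:\omega^{<\omega}\to\omega$ such that $\#t$ is at least the length of $t$ and at least every entry of $t$.

\begin{lemma}\label{names}
Let $\Sc\subseteq[\omega]^\omega$ be countable. Suppose that $p\in\PP_{\omega_2}$ forces that $\dot x\in\omega^\omega$ and $\dot x(k)\geq\dot\ell(\#(\dot x|_k))$ for almost all $k$. Then there are $s\in\omega^{<\omega}$ and $c:\omega^{<\omega}\to\omega$ splitting $\Sc$ with the following property. For every $z\in\omega^\omega$ and every Hechler tree $H$ with stem $s$, some $q\leq p$ forces that $\dot x\in[H]$ and $c(\dot x|_{|s|+k+1})=z(k)$ for all $k$.
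\end{lemma}
\begin{proof}
Extend $p$ so that, for some $k_0$, it forces the inequality for all $k\geq k_0$ and decides $\dot x|_{k_0}$. Let $h$ be the length of the stem of $p(0)$. We call $\leq_{\{0\},0}$-extensions \emph{pure}. If $q$ is a pure extension of $p$, the nodes $q(0)\langle i\rangle$ with $i\leq n$ have length at most $h+n$. Pruning $q(0)$ above that level gives the following.
\begin{itemize}
\item[$(\ast)$] For every pure $q\leq p$, all $F$ and $n$, and every $g\in\omega^\omega$, some pure $q'\leq_{F,n}q$ forces $\dot\ell(i)\geq g(i)$ for all $i\geq h+n$.
\end{itemize}
In particular, for $k\geq\max\{k_0,h+n\}$, such a $q'$ can force $\dot x(k)$ to be as large as we like. So there is a bound on the length of the initial segments of $\dot x$ decided by pure extensions of $p$. Replace $p$ by a pure extension which decides an initial segment $s$ of maximal length. Then $|s|\geq k_0$, and no pure extension of $p$ decides $\dot x(|s|)$. Applying (L3) to $\min\{\dot x(|s|),b\}$, we obtain:
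\begin{itemize}
\item[$(\ast\ast)$] For every pure $q\leq p$ and every $b\in\omega$, some pure $q'\leq q$ forces $\dot x(|s|)\geq b$.
\end{itemize}

Define $c$ on nodes of length at most $|s|$ in any way which meets the splitting requirement for $\Sc$. Put $p_\emptyset=p$. By recursion on $k\geq|s|$ we define $c$ on $\omega^{k+1}$, together with conditions $p_{y\cat j}$ for $y\in\omega^{k-|s|}$ and $j\in\omega$, so that
\[
p_{y\cat j}\leq_{F_y,n_k}p_y\quad\text{and}\quad p_{y\cat j}\Vdash c(\dot x|_{k+1})=j.
\]
Here $n_k=\max\{0,k-h\}$. The finite sets $F_y$ contain $0$, and $F_y=\{0\}$ as long as $k<h$. By the usual bookkeeping, along each $z\in\omega^\omega$ they increase and cover the supports of the conditions $p_{z|_i}$.

At stage $k$, apply Lemma \ref{iteration} for each pair $(y,j)$ to $p_y$, $F_y$, $n_k$ and the single name $\dot x|_{k+1}$, with $K=\omega^{k+1}$. We get finite sets $E_{y,j}$. There are only countably many pairs, and almost every coloring of $\omega^{k+1}$ meets the splitting requirement. So we can define $c$ on $\omega^{k+1}$ in such a way that this requirement holds and, for every pair, some $q\leq_{F_y,n_k}p_y$ forces
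\[
\dot x|_{k+1}\in E_{y,j}\quad\text{or}\quad c(\dot x|_{k+1})=j.
\]
We exclude the first alternative by forcing an entry of $\dot x|_{k+1}$ to exceed all entries of members of $E_{y,j}$. If $k<h$ we use $(\ast\ast)$, and if $k\geq h$ we use $(\ast)$ with $n=n_k$. In both cases this gives $p_{y\cat j}\leq_{F_y,n_k}q$.

Now let $z$ and $H$ be given. By (L2), the $p_{z|_i}$ have a lower bound $q$ which is a pure extension of $p$, and $q$ forces the required values of $c$. Choose $\psi:\omega^{<\omega}\to\omega$ such that $t\cat a\in H$ whenever $s\subseteq t\in H$ and $a\geq\psi(t)$. By $(\ast\ast)$ and $(\ast)$, we can extend $q$ to force $\dot x(|s|)\geq\max\{\psi(s),h\}$, and $\dot\ell(\#t)\geq\psi(t)$ whenever $\#t\geq h$. For $k>|s|$ it is then forced that $\#(\dot x|_k)\geq h$, and hence that $\dot x(k)\geq\psi(\dot x|_k)$. So $\dot x\in[H]$ is forced.
\end{proof}

The remaining step is the reflection argument used in \cite{Laver} and \cite{MillerOnto}.

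\begin{theorem}\label{witness}
In the Laver model, for every strongly dominating $X\subseteq\omega^\omega$ and every countable $\Sc\subseteq[\omega]^\omega$ there is a witness $(s,c)$ for $X$ such that $c$ splits $\Sc$.
\end{theorem}
\begin{proof}
Suppose not. For each pair $(s,c)$ such that $c$ splits $\Sc$, choose a pair $\Psi(s,c)=(z,H)$ showing that it is not a witness. Write $V_\alpha$ for the intermediate model at stage $\alpha$. The iteration has the $\aleph_2$-c.c., the models $V_\alpha$ with $\alpha<\omega_2$ satisfy CH, and no reals appear at stages of uncountable cofinality. So there is $\alpha<\omega_2$ such that $\Sc$ and the restriction of $\Psi$ to $V_\alpha$ belong to $V_\alpha$. By (L4), the final model is a $\PP_{\omega_2}$-extension of $V_\alpha$. Let $\ell$ be the first Laver real of this extension.

Since $X$ is strongly dominating, some $x\in X$ satisfies $x(k)\geq\ell(\#(x|_k))$ for almost all $k$. Take a name $\dot x$ for it and a condition $p$ in the generic filter which forces this inequality. In $V_\alpha$, we can apply Lemma \ref{names} below any extension of $p$ to get a pair $(s,c)$, and then use its conclusion with $(z,H)=\Psi(s,c)$. By genericity there is $(s,c)\in V_\alpha$, with $\Psi(s,c)=(z,H)$, such that $x\in[H]$ and $c(x|_{|s|+k+1})=z(k)$ for all $k$. This contradicts the choice of $\Psi(s,c)$.
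\end{proof}

\section{Borel basis}

We return to $\Sigma=\omega\times\omega$. The bodies of Hechler trees form a base for the \emph{Hechler topology}, which refines the usual one. Below, \emph{open} and \emph{nowhere dense} refer to the Hechler topology, except in Proposition \ref{covM}. The terms \emph{closed}, $F_\sigma$ and $G_\delta$ keep their usual meaning.

\begin{definition}
For $d\geq-1$, a set $N$ is \emph{$d$-negligible} if it is $G_\delta$ and $w^{-1}[N]$ is nowhere dense for every word $w$ of length at most $d$. Let $\J_d$ be the ideal of all subsets of $d$-negligible sets. In particular $\J_{-1}=\mathcal P(\Sigma^\omega)$.
\end{definition}

\begin{lemma}\label{push}
Let $d\geq0$ and let $g$ be a word of length $k\leq1$. If $X\in\J_{d-k}$, then $g[X]\in\J_d$.
\end{lemma}
\begin{proof}
Let $N\supseteq X$ be $(d-k)$-negligible. The set $g[N]$ is $G_\delta$. Suppose that $w$ has length at most $d$ and that $w^{-1}[g[N]]$ is dense in $[H]$, where $H$ is a Hechler tree with stem $u$. As $[T_g]$ is closed, $w[[H]]\subseteq[T_g]$. By Lemma \ref{cancel}, $w\sigma_u=gv$ for a word $v$ of length at most $d-k$. Then $v^{-1}[N]=\sigma_u^{-1}[w^{-1}[g[N]]]$ is somewhere dense, a contradiction.
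\end{proof}

\begin{theorem}\label{basis}
Assume the conclusion of Theorem \ref{witness}. Then every set in $t^0$ is contained in a $G_\delta$ set in $t^0$.
\end{theorem}
\begin{proof}
It is enough to show that $t^0\subseteq\J_d$ for every $d$. Indeed, given $X\in t^0$, choose $d$-negligible sets $N_d\supseteq X$ and let $N=\bigcap_dN_d$, a $G_\delta$ set. For each word $w$, the set $w^{-1}[N]$ misses the body of a Hechler tree. By Theorem \ref{isctf} it misses some $[T_v]$, and then $N$ misses $[T_{wv}]$. So $N\in t^0$.

We use induction on $d$, the case $d=-1$ being trivial. Let $d\geq0$ and $X\in t^0$. Call a node $s$ \emph{small} if $X\cap[H]\in\J_d$ for some Hechler tree $H$ with stem $s$. A node has only finitely many initial segments, so there is a single $\varphi$ such that $X\cap[H_\varphi(s)]\in\J_d$ for all small $s$. If $s$ is small, so is every node of $H_\varphi(s)$ above $s$. Let $O=\bigcup\{[H_\varphi(s)]:s\text{ is small}\}$.

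\begin{claim}
$X\cap(O\cup L_\varphi)\in\J_d$.
\end{claim}
\begin{proof}[Proof of the claim]
Any two sets $[H_\varphi(s)]$ are nested or disjoint. So $O$ is the disjoint union of the sets $[H_\varphi(s)]$ for $s$ in some set $B$ of small nodes. For $s\in B$ choose a $d$-negligible $N_s$ with $X\cap[H_\varphi(s)]\subseteq N_s\subseteq[H_\varphi(s)]$. Put $N=L_\varphi\cup\bigcup_{s\in B}N_s$. The complement of $N$ is
\[
\bigcup_{s\in B}\big([H_\varphi(s)]\setminus N_s\big)\ \cup\ \bigcup_{t}\big([H_\varphi(t)]\setminus O\big).
\]
The set $[H_\varphi(t)]\setminus O$ is closed, since it consists of the branches of $H_\varphi(t)$ with no small initial segment extending $t$. Hence $N$ is $G_\delta$.

Let $w$ be a word of length at most $d$. Every Hechler tree with stem $u$ has a Hechler subtree which $w$ maps into $H_\varphi(w(u))$, so $w^{-1}[L_\varphi]$ is nowhere dense. The nowhere dense sets $w^{-1}[N_s]$ lie in the pairwise disjoint open sets $w^{-1}[[H_\varphi(s)]]$, so their union is nowhere dense as well.
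\end{proof}

If all nodes are small, then $O\cup L_\varphi=\Sigma^\omega$ and we are done. Suppose that some $s$ is not small. By Lemma \ref{push}, $\emptyset$ is not small for the set $\sigma_s^{-1}[X]\in t^0$. Working with this set from the start, we may assume that $\emptyset$ is not small for $X$.

Let $C$ be the tree of all $t\in H_\varphi(\emptyset)$ which are not small. For $t\in C$ we have $[H_\varphi(t)]\setminus[C]\subseteq O$. Hence the claim gives
\begin{equation}\label{large}
X\cap[C\cap H]\notin\J_d\quad\text{for every Hechler tree $H$ with stem in $C$.}
\end{equation}
In particular, $C$ is a Laver tree with empty stem. We verify the three density hypotheses of Lemma \ref{positive}. Fix $t\in C$ and a Hechler tree $H$ with stem $t$.

(i) By \eqref{large}, the closed set $[C\cap H]$ is not $d$-negligible. So it contains $w[[H']]$ for some word $w$ and some Hechler tree $H'$. By Lemma \ref{blocks}, $C\cap H$ contains an admissible block, whose root necessarily extends $t$.

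(ii) Let $g$ be a word of length $1$. By Theorem \ref{isctf} and the induction hypothesis, $g^{-1}[X]\in\J_{d-1}$. By Lemma \ref{push}, $X\cap[T_g]\in\J_d$. So \eqref{large} shows that $C\cap H$ has a node above $t$ which is not in $T_g$.

(iii) By \eqref{large}, $X\cap[C\cap H]$ meets the body of every Hechler tree with stem $t$, so it is strongly dominating. By assumption it has a witness $(s,c)$ such that $c$ splits $\Sc_C$. Every Hechler tree with stem $s$ has a branch in $[C\cap H]$, so $t\subseteq s\in C\cap H$.

Lemma \ref{positive} now gives $X\notin t^0$, a contradiction.
\end{proof}

Theorems \ref{isctf}, \ref{antichain}, \ref{witness} and \ref{basis} together prove Theorem \ref{main}. In the opposite direction we have the following variant of the diagonal argument of \cite{BKW}.

\begin{proposition}\label{covM}
If $\cov(\mathcal M)=\cc$, then $\cof(t^0)>\cc$ for every combinatorial tree forcing.
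\end{proposition}
\begin{proof}
Let $\{X_\alpha:\alpha<\cc\}\subseteq t^0$. Choose conditions $T_\alpha$ with pairwise disjoint bodies such that $[T_\alpha]\cap X_\alpha=\emptyset$. List the conditions which are incompatible with all $T_\alpha$ as $S_\beta$, in order type at most $\cc$. No $S_\beta$ contains a restriction of $T_\alpha$, so $[S_\beta]\cap[T_\alpha]$ is nowhere dense in the perfect Polish space $[T_\alpha]$. Pick $x_\alpha\in[T_\alpha]\setminus\bigcup_{\beta\leq\alpha}[S_\beta]$. The set $X=\{x_\alpha:\alpha<\cc\}$ meets each $[T_\alpha]$ and each $[S_\beta]$ in fewer than $\cc$ points. Hence $X\in t^0$, and $X$ is contained in no $X_\alpha$.
\end{proof}

Combining this with Theorem \ref{main} settles the general problem.

\begin{corollary}
Each of the following statements is independent of ZFC.
\begin{enumerate}
\item Every combinatorial tree forcing satisfies $\cof(t^0)>\cc$.
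\item No combinatorial tree forcing has a tree ideal with a Borel basis.
\end{enumerate}
The statement that every combinatorial tree forcing has the disjoint maximal antichain property is refutable in ZFC.
\end{corollary}

The conditions built in Lemma \ref{positive} meet $X$ inside countably many closed sets from $t^0$, one for each run of Phase 2. So the method does not produce $\sigma$-ideals, and it leaves the following open.

\begin{question}
Is it consistent that $\cof(t^0)=\cc$ for a combinatorial tree forcing whose tree ideal is a $\sigma$-ideal?
\end{question}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BD} J. E. Baumgartner and P. Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic 50 (1985), 94--101.

\bibitem{BKW} J. Brendle, Y. Khomskii and W. Wohofsky, \emph{Cofinalities of Marczewski-like ideals}, Colloq. Math. 150 (2017), 269--279.

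\bibitem{CGMY} A. Cie\'slak, T. Gappo, A. Mart\'inez-Celis and T. Yamazoe, \emph{Cardinal invariants of idealized Miller null sets}, arXiv:2601.07428.

\bibitem{CM} A. Cie\'slak and A. Mart\'inez-Celis, \emph{On ideals related to Laver and Miller trees}, arXiv:2312.01387.

\bibitem{GRSS} M. Goldstern, M. Repick\'y, S. Shelah and O. Spinas, \emph{On tree ideals}, Proc. Amer. Math. Soc. 123 (1995), 1573--1581.

\bibitem{GNR} O. Guzm\'an, F. S. Nieto-de la Rosa and U. A. Ramos-Garc\'ia, \emph{Properties of Laver forcing associated with a co-ideal expressed via the Kat\v{e}tov order}, arXiv:2601.09061.

\bibitem{JMS} H. Judah, A. W. Miller and S. Shelah, \emph{Sacks forcing, Laver forcing, and Martin's axiom}, Arch. Math. Logic 31 (1992), 145--161.

\bibitem{JS} H. Judah and S. Shelah, \emph{The Kunen--Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing)}, J. Symbolic Logic 55 (1990), 909--927.

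\bibitem{Laver} R. Laver, \emph{On the consistency of Borel's conjecture}, Acta Math. 137 (1976), 151--169.

\bibitem{Marcz} E. Marczewski (Szpilrajn), \emph{Sur une classe de fonctions de M. Sierpi\'nski et la classe correspondante d'ensembles}, Fund. Math. 24 (1935), 17--34.

\bibitem{MillerOnto} A. W. Miller, \emph{Mapping a set of reals onto the reals}, J. Symbolic Logic 48 (1983), 575--584.

\bibitem{MillerHL} A. W. Miller, \emph{Hechler and Laver trees}, arXiv:1204.5198.

\bibitem{ShSp} S. Shelah and O. Spinas, \emph{Different cofinalities of tree ideals}, Ann. Pure Appl. Logic 174 (2023).

\end{thebibliography}

\end{document}
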